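\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\bbbn}{\mathbb{N}}
\newcommand{\B}{\mathcal B}
\newcommand{\Part}{\mathcal P}
\DeclareMathOperator{\Fix}{Fix}

\title{Limits of Mappings as Stone Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hosseini, Ne\v set\v ril and Ossona de Mendez proved that every first-order convergent sequence of finite mappings has a modeling limit satisfying the finitary mass transport principle. We give a short and self-contained proof. The limit is the Stone space of a countable algebra of sets; in particular it is compact and its function is continuous.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a simple construction of the limit of a convergent sequence of finite mappings $f_n:F_n\to F_n$. The setting is that of structural limits \cite{CMUC}. There a sequence of finite structures is called FO-convergent when each first-order formula holds for a random tuple with a probability that tends to a limit. One then looks for a \emph{modeling}, a structure on a probability space in which each formula holds with exactly this limit probability.

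The main theorem of Hosseini, Ne\v set\v ril and Ossona de Mendez \cite[Theorem~1]{MapLim} provides such a modeling for mappings, and provides one in which the function transports mass as it does on a finite set. We reprove this theorem in full (Theorem~\ref{thm:main}). The idea is to add countably many colors to the finite mappings, so many that the space of all consistent combinations of colors is itself the limit. All sequences are treated alike, and we need neither a decomposition of the sequence nor a locality theorem. The only background is \L o\'s's theorem, Stone duality and elementary measure theory.

Section~\ref{sec:def} fixes the terminology. In Section~\ref{sec:context} we state the theorem and review the earlier constructions. The proof is in Section~\ref{sec:lim}, and Section~\ref{sec:inf} is a complement about a stronger form of mass transport.

\section{Definitions and Notations}
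\label{sec:def}

A \emph{mapping} $\mathbf F$ is a structure, with non-empty domain $F$, for a signature made of one unary function symbol $f$ and finitely many unary predicates, the \emph{colors}. We also write $f$ for the interpretation of this symbol, $f^k$ for its $k$-th iterate, $f^{-k}(X)$ for the preimage of $X$ under $f^k$, and $\Fix_{\mathbf F}(f^k)$ for the set of fixed points of $f^k$. The sets $f^{-1}(v)$ are the \emph{fibers}, and $F_\infty$ is the set of all $v$ such that $f^{-1}(v)$ is infinite. A \emph{transversal} of $X\subseteq F$ is a set $T\subseteq X$ such that $f$ is injective on $T$ and $f(T)=f(X)$.

For a formula $\phi(x_1,\dots,x_p)$, let $\phi(\mathbf F)\subseteq F^p$ be the set of tuples satisfying $\phi$. The mapping $\mathbf F$ is a \emph{modeling} if $F$ is a standard Borel space with a Borel probability measure $\nu_{\mathbf F}$ and all the sets $\phi(\mathbf F)$ are Borel. In this case we put
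\[
\langle\phi,\mathbf F\rangle=\nu_{\mathbf F}^{\otimes p}(\phi(\mathbf F)),
\]
which for a sentence is its truth value. Finite mappings carry the uniform measure. A sequence $(\mathbf F_n)_{n\in\bbbn}$ is \emph{FO-convergent} if $\langle\phi,\mathbf F_n\rangle$ converges for every $\phi$, and a modeling $\mathbf L$ is an \emph{FO-limit} of it if the limit is always $\langle\phi,\mathbf L\rangle$. The complete theory of $\mathbf L$ has the \emph{finite model property} if each sentence true in $\mathbf L$ is true in some finite mapping.

\begin{definition}[{\cite[Definition 1]{MapLim}}]
\label{def:FMTP}
A modeling $\mathbf L$ satisfies the \emph{finitary mass transport principle} if $\nu_{\mathbf L}(L_\infty)=0$ and, for all Borel sets $A,B\subseteq L\setminus L_\infty$,
\begin{equation}
\label{eq:FMTP}
\nu_{\mathbf L}(A\cap f^{-1}(B))=\int_B|f^{-1}(v)\cap A|\,{\rm d}\nu_{\mathbf L}(v).
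\end{equation}
\end{definition}

We shall use two classical constructions.

\subsection*{Ultraproducts}
Fix a non-principal ultrafilter $\omega$ on $\bbbn$; ``almost all $n$'' refers to $\omega$. Let $\mathbf U$ be the ultraproduct of finite mappings $\mathbf F_n$. A set $X\subseteq U$ is \emph{internal} if it is the ultraproduct of sets $X_n\subseteq F_n$. We fix such sets $X_n$ for each internal $X$, and use $X$ also as a unary predicate, interpreted by $X_n$ in $\mathbf F_n$ and by $X$ in $\mathbf U$. By \L o\'s's theorem \cite[Theorem~4.1.9]{CK}, a sentence of this enlarged language holds in $\mathbf U$ if and only if it holds in $\mathbf F_n$ for almost all $n$. Hence the number
\[
\langle\phi,\mathbf U\rangle:=\lim_{n\to\omega}\langle\phi,\mathbf F_n\rangle
\]
depends only on the set $\phi(\mathbf U)\subseteq U^p$. It is finitely additive in this set, and multiplicative on Cartesian products of internal sets.

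\subsection*{Stone spaces}
The \emph{Stone space} of a countable Boolean algebra $\B$ is the set of its ultrafilters, with the topology generated by the sets $K(X)=\{u: X\in u\}$. It is compact and metrizable, and $K$ is an isomorphism from $\B$ onto the algebra of clopen sets. By compactness and Carath\'eodory's theorem, every finitely additive finite measure on the clopen sets has a unique extension to a Borel measure.

\section{Particular Constructions of Limits}
\label{sec:context}

The result to be proved is the following. Apart from its last sentence, it is \cite[Theorem~1]{MapLim}.

\begin{theorem}
\label{thm:main}
Let $(\mathbf F_n)_{n\in\bbbn}$ be an ${\rm FO}$-convergent sequence of finite mappings with $|F_n|\to\infty$. Then it has a modeling ${\rm FO}$-limit $\mathbf L$ such that
\begin{enumerate}
\item $\nu_{\mathbf L}$ is atomless;
\item the finitary mass transport principle holds in $\mathbf L$;
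\item the complete theory of $\mathbf L$ has the finite model property.
\end{enumerate}
Moreover, $L$ is a compact metrizable space, $f$ is continuous, and every definable set is a Boolean combination of closed sets.
\end{theorem}

The proof in \cite{MapLim} rests on three results of Ne\v set\v ril and Ossona de Mendez \cite{modeling}: a reduction of the problem to residual and to non-dispersive sequences, and a construction of limits of trees in each of these two cases. Modeling limits with mass transport were also constructed for plane trees by Gajarsk\'y et al.\ \cite{plane}, and for graphs of bounded tree-width by Grzesik, Kr\'al' and Mohr \cite{GKM}. These two proofs first decompose the sequence by marking countably many vertices. They then assemble a modeling with prescribed statistics of local types, and conclude by a locality argument. Braunfeld, Ne\v set\v ril and Ossona de Mendez \cite{BNO} used forking independence to obtain modeling limits for all monadically stable classes; their theorem does not assert mass transport for Borel sets.

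The construction below is closer to those known for graphs of bounded degree. Elek \cite{Elek} added proper colorings of the powers of the graphs in order to obtain a topological limit graphing, and condition (B3) below is his device. Passing from an ultraproduct to a separable factor is the method of Elek and Szegedy \cite{ES}; see also Hatami, Lov\'asz and Szegedy \cite{HLS} for graphings. Measures on Stone spaces already represent limits in \cite{CMUC}, as distributions of types. Finally, it is known that quantifiers over one unary function can be eliminated with the help of additional unary predicates; see Durand and Olive \cite{DO}. We prove the version we need. What we add is a choice of colors for which the same elimination is valid in the Stone space itself, and for which the Stone space gives equations their correct probability.

The proof has three steps:
\begin{enumerate}
\item choosing a countable algebra of internal sets (Lemma~\ref{lem:alg});
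\item checking that fixed points and sizes of fibers are described by the same predicates in its Stone space and in the ultraproduct (Lemma~\ref{lem:transfer});
\item eliminating quantifiers in both structures at once (Lemma~\ref{lem:qe}).
\end{enumerate}

\section{Limits of Mappings}
\label{sec:lim}

Let $\mathbf U$ be the ultraproduct of the mappings $\mathbf F_n$. For a finite partition $\Part$ of $U$ into internal sets, we abbreviate $\bigvee_{X\in\Part}(X(s)\wedge X(t))$ to $s\sim_\Part t$. The formula
\[
\delta^{a,b}_\Part(x,y):=\bigl(f^a(x)\neq f^b(y)\bigr)\wedge\bigl(f^a(x)\sim_\Part f^b(y)\bigr)
\]
says that $f^a(x)$ and $f^b(y)$ are distinct but are not separated by $\Part$.

\begin{lemma}
\label{lem:alg}
There is a countable Boolean algebra $\B$ of internal subsets of $U$ that contains the colors and has the following properties.
\begin{enumerate}
\item[(B1)] If $X\in\B$, then $f(X)\in\B$ and $f^{-1}(X)\in\B$.
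\item[(B2)] Every $X\in\B$ has a transversal in $\B$ and, unless it is empty, a one-element subset in $\B$.
\item[(B3)] For every $k\geq1$, the set $U\setminus\Fix_{\mathbf U}(f^k)$ is the union of three sets $Y\in\B$, each satisfying $Y\cap f^{-k}(Y)=\emptyset$.
\item[(B4)] For all $a,b\geq 0$ and $m\geq1$, some finite partition $\Part\subseteq\B$ of $U$ satisfies $\langle\delta_\Part^{a,b},\mathbf U\rangle\leq 1/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each requirement can be met by internal sets, because it can be met in every $\mathbf F_n$. This is clear for (B1) and (B2). For (B3), join $x\in F_n$ to $f^k(x)$ whenever they differ. Each subgraph of this graph has no more edges than vertices, hence has a vertex of degree at most $2$. So the graph has a proper $3$-coloring, and we remove the fixed points of $f^k$ from its three classes. For (B4), put each element of $F_n$ in one of $m$ parts, uniformly and independently. Two distinct elements fall in the same part with probability $1/m$. So, for some outcome, the proportion of pairs $(x,y)$ with $f^a(x)$ and $f^b(y)$ distinct and in the same part is at most $1/m$.

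Now start with the colors and the countably many sets chosen for (B3) and (B4). Close this family under the Boolean operations, images, preimages, and a fixed choice of internal transversals and one-element subsets. The result is countable.
\end{proof}

We can now define the limit $\mathbf L$. Its domain $L$ is the Stone space of $\B$. Each predicate $X\in\B$, and in particular each color, is interpreted by $K(X)$. The function and the probability measure $\nu=\nu_{\mathbf L}$ are given by
\[
f(u)=\{X\in\B: f^{-1}(X)\in u\},\qquad \nu(K(X))=\lim_{n\to\omega}\frac{|X_n|}{|F_n|}.
\]
The function is continuous, since by definition
\begin{equation}
\label{eq:pre}
f^{-1}(K(X))=K(f^{-1}(X)).
\end{equation}

For a subset $X$ of either $U$ or $L$, let $D_k(X)$ be the set of the elements that have at least $k$ preimages in $X$.

\begin{lemma}
\label{lem:transfer}
Let $X\in\B$ and $k\geq 1$. Then:
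\begin{enumerate}
\item[(i)] $f(K(X))=K(f(X))$, and if $f$ is injective on $X$ then $f$ is injective on $K(X)$;
\item[(ii)] $\Fix_{\mathbf U}(f^k)\in\B$ and $\Fix_{\mathbf L}(f^k)=K(\Fix_{\mathbf U}(f^k))$;
\item[(iii)] $D_k(X)\in\B$ and $D_k(K(X))=K(D_k(X))$;
\item[(iv)] $|K(X)|\geq k$ if and only if $|X|\geq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:pre}, a clopen set $K(Y)$ meets $f(K(X))$ exactly when $X\cap f^{-1}(Y)\neq\emptyset$, that is, when $Y$ meets $f(X)$. Thus the compact sets $f(K(X))$ and $K(f(X))$ meet the same clopen sets, and so they are equal. Two distinct points of $K(X)$ lie in $K(X\cap Y)$ and $K(X\setminus Y)$ for some $Y\in\B$. If $f$ is injective on $X$, their images lie in the disjoint sets $K(f(X\cap Y))$ and $K(f(X\setminus Y))$.

(ii) The set $Z=\Fix_{\mathbf U}(f^k)$ is in $\B$ by (B3). If $Z\in u$ then $f^k(u)=u$, because $Z\cap Y=Z\cap f^{-k}(Y)$ for every $Y\in\B$. If $Z\notin u$ then $u$ contains one of the three sets $Y$ of (B3). Then $f^{-k}(Y)\notin u$, so $Y\notin f^k(u)$ and $f^k(u)\neq u$.

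(iii) For $j=1,2,\dots$ choose a transversal $T_j\in\B$ of $X\setminus\bigcup_{i<j}T_i$. Each step removes one element from each set $X\cap f^{-1}(v)$ that is not yet exhausted, so $D_k(X)=f(T_k)\in\B$. By (i), $K(T_j)$ is a transversal of $K(X)\setminus\bigcup_{i<j}K(T_i)$. For the same reason as before, $D_k(K(X))=f(K(T_k))=K(f(T_k))$.

(iv) Both conditions say that $X$ contains $k$ pairwise disjoint non-empty members of $\B$: the first because clopen sets separate points, the second by repeated use of the one-element subsets in (B2).
\end{proof}

From now on formulas may use the predicates $X\in\B$, and two formulas are called \emph{equivalent} if they are equivalent both in $\mathbf U$ and in $\mathbf L$. The \emph{basic} formulas are the constants true and false, the formulas $X(x)$ with $X\in\B$, and the equations $f^a(x)=f^b(y)$ in which $x$ and $y$ are distinct variables.

\begin{lemma}
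\label{lem:qe}
Every formula $\phi(x_1,\dots,x_p)$ is equivalent to a Boolean combination of basic formulas in the variables $x_1,\dots,x_p$.
\end{lemma}

\begin{proof}
The lemma holds for quantifier-free formulas. Indeed, $X(f^a(x))$ is equivalent to $(f^{-a}(X))(x)$ by \eqref{eq:pre}, and for $k\geq1$ the equation $f^a(x)=f^{a+k}(x)$ is equivalent to $(\Fix_{\mathbf U}(f^k))(f^a(x))$ by Lemma~\ref{lem:transfer}(ii).

Say that $y$ has \emph{depth at most $d$} in a quantifier-free formula $\psi$ if every atomic subformula containing $y$ is of the form $X(y)$, or of the form $f^a(y)=t$ with $a\leq d$ and $t$ a term without $y$. A Boolean combination of basic formulas has this property for some $d$. It therefore suffices to prove, by induction on $d$, that for such $\psi$ the formula $\exists y\,\psi$ is equivalent to a quantifier-free one.

Using disjunctive normal form, we may assume that $\psi$ is a conjunction of literals, all containing $y$. If one of them is $y=t$, we substitute $t$ for $y$ and are done. Otherwise we merge the unary literals into one, and $\psi$ takes the form
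\[
X(y)\wedge\bigwedge_{i=1}^m (y\neq t_i)\wedge\chi(f(y)).
\]
Here $z$ denotes a new variable, and $\chi(z)$ does not contain $y$. It is the empty conjunction if $d=0$, and otherwise $z$ has depth at most $d-1$ in it.

For formulas $\alpha_1,\dots,\alpha_m$, let $N_k[\alpha_i]$ say that the terms $t_i$ for which $\alpha_i$ holds take exactly $k$ distinct values. This is a Boolean combination of the $\alpha_i$ and the equations $t_i=t_j$.

If $d=0$, then $\exists y\,\psi$ says that the $t_i$ do not exhaust $X$. By Lemma~\ref{lem:transfer}(iv), it is equivalent to the disjunction of the formulas $N_k[X(t_i)]$ over all $k\leq m$ with $k<|X|$.

If $d>0$, then $\exists y\,\psi$ says that, for some $z$ satisfying $\chi$, the $t_i$ do not exhaust $X\cap f^{-1}(z)$. By Lemma~\ref{lem:transfer}(iii), it is equivalent to
\[
\exists z\ \Bigl(\chi(z)\wedge\bigvee_{k=0}^m\bigl(N_k[X(t_i)\wedge z=f(t_i)]\wedge (D_{k+1}(X))(z)\bigr)\Bigr).
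\]
Here $z$ has depth at most $d-1$, so the induction hypothesis applies.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
Basic formulas define closed sets in $\mathbf L$, since $f$ is continuous. By Lemma~\ref{lem:qe} every definable set is a Boolean combination of closed sets, and so $\mathbf L$ is a modeling.

\smallskip
\emph{The modeling $\mathbf L$ is an FO-limit.} Enumerate $\B$, and let $\Part_r$ be the partition of $U$ generated by its first $r$ members. For fixed $a,b$ we have
\begin{equation}
\label{eq:err}
\lim_{r\to\infty}\langle\delta^{a,b}_{\Part_r},\mathbf L\rangle=0
\qquad\text{and}\qquad
\lim_{r\to\infty}\langle\delta^{a,b}_{\Part_r},\mathbf U\rangle=0.
\end{equation}
The first holds because clopen sets separate points, so that the sets $\delta^{a,b}_{\Part_r}(\mathbf L)$ decrease to the empty set. The second holds because each partition given by (B4) is refined by $\Part_r$ for all large $r$.

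Let $\psi(x_1,\dots,x_p)$ be a Boolean combination of basic formulas. Let $\psi_r$ be obtained from it by replacing each equation $s=t$ by $s\sim_{\Part_r}t$. By \eqref{eq:pre}, $\psi_r$ is equivalent to a Boolean combination of formulas $X(x_i)$. It thus defines a finite disjoint union of Cartesian products of members of $\B$ in $\mathbf U$, and the union of the corresponding products of clopen sets in $\mathbf L$. By the definition of $\nu$ we get $\langle\psi_r,\mathbf L\rangle=\langle\psi_r,\mathbf U\rangle$.

In either structure, a tuple on which $\psi$ and $\psi_r$ disagree satisfies $\delta^{a,b}_{\Part_r}(x_i,x_j)$ for one of the finitely many equations $f^a(x_i)=f^b(x_j)$ of $\psi$, where $i\neq j$. Letting $r\to\infty$ and using \eqref{eq:err}, we obtain $\langle\psi,\mathbf L\rangle=\langle\psi,\mathbf U\rangle$. By Lemma~\ref{lem:qe} and FO-convergence, every formula $\phi$ in the language of mappings therefore satisfies
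\begin{equation}
\label{eq:lim}
\langle\phi,\mathbf L\rangle=\langle\phi,\mathbf U\rangle=\lim_{n\to\infty}\langle\phi,\mathbf F_n\rangle.
\end{equation}

\smallskip
\emph{Properties (1) and (3).} For every $u\in L$ we have $\nu(\{u\})^2\leq\langle x_1=x_2,\mathbf L\rangle=\lim 1/|F_n|=0$. By \eqref{eq:lim}, a sentence true in $\mathbf L$ is true in $\mathbf F_n$ for all large $n$.

\smallskip
\emph{Property (2).} Take the transversals $T_j$ from the proof of Lemma~\ref{lem:transfer}(iii) with $X=U$, and put $C_j=K(T_j)$. The sets $C_j$ are disjoint, their union $C$ contains every finite fiber of $\mathbf L$, and $f$ maps the compact set $C_j$ bijectively, hence homeomorphically, onto $D_j(L)$.

If $Y\in\B$ and $Y\subseteq T_j$, then $|f(Y_n)|=|Y_n|$ for almost all $n$, so $\nu(f(K(Y)))=\nu(K(Y))$ by Lemma~\ref{lem:transfer}(i). The Borel measures $E\mapsto\nu(f(E))$ and $E\mapsto\nu(E)$ on $C_j$ thus agree on clopen sets, and so they are equal. In particular
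\[
\nu(L_\infty)\leq\nu(D_j(L))=\nu(C_j)\xrightarrow[j\to\infty]{}0.
\]
Moreover, for every Borel set $E\subseteq C$,
\[
\nu(E)=\sum_{j}\nu(E\cap C_j)=\sum_j\nu(f(E\cap C_j))=\int_L|f^{-1}(v)\cap E|\,{\rm d}\nu(v).
\]
For Borel sets $A\subseteq L$ and $B\subseteq L\setminus L_\infty$, the set $E=A\cap f^{-1}(B)$ is contained in $C$, and we obtain \eqref{eq:FMTP}.
\qed

\section{Transport in Infinite Fibers}
\label{sec:inf}

In the comments that follow their Theorem~1, the authors of \cite{MapLim} restate the mass transport principle for arbitrary Borel sets, which may meet $L_\infty$. One more closure condition on $\B$ gives this form too.

\begin{proposition}
\label{prop:strong}
The limit $\mathbf L$ in Theorem~\ref{thm:main} can be chosen so that, for all Borel sets $A,B\subseteq L$ and every integer $k\geq 1$,
\begin{align*}
(\forall v\in B)\ |f^{-1}(v)\cap A|=k\quad&\Longrightarrow\quad\nu(A\cap f^{-1}(B))=k\,\nu(B),\\
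(\forall v\in B)\ |f^{-1}(v)\cap A|>k\quad&\Longrightarrow\quad\nu(A\cap f^{-1}(B))\geq (k+1)\,\nu(B).
\end{align*}
\end{proposition}

The second conclusion is written in \cite{MapLim} as a strict inequality with $k\,\nu(B)$. This follows whenever $\nu(B)>0$, a proviso that cannot be dropped, as $B=\emptyset$ shows.

\begin{proof}
We proved that $\nu(L_\infty)=0$, and that \eqref{eq:FMTP} holds for every Borel set $A$ when $B$ avoids $L_\infty$. Applied to $B\setminus L_\infty$, this gives the second implication. It gives the first one as soon as we show that a Borel set $E\subseteq f^{-1}(L_\infty)$ with finitely many points in each fiber is null.

Let $g_n$ be a permutation of $F_n$ whose cycles are the non-empty fibers, and let $g$ be the induced permutation of $U$. In Lemma~\ref{lem:alg} we may also require, with the same proof, that $\B$ is closed under $g^{-1}$ and that (B3) holds for $g$. Define $g$ on $L$ by $g(u)=\{X\in\B:g^{-1}(X)\in u\}$. Then $f\circ g=f$, and $g$ preserves $\nu$, since preimages under $g$ preserve the measure of clopen sets. The proof of Lemma~\ref{lem:transfer}(ii) applies to $g$ without change.

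In $\mathbf U$ the fixed points of $g^j$ avoid $f^{-1}(D_{j+1}(U))$, for each $j\geq 1$. So in $\mathbf L$ they avoid $f^{-1}(D_{j+1}(L))$, and $g$ has no periodic point in $f^{-1}(L_\infty)$. Every orbit of $g$ stays in one fiber, so it visits $E$ only finitely many times. As in Poincar\'e's recurrence theorem, this forces $E$ to be null: the indicator function of $g^{-j}(E)$ tends to $0$ pointwise, whence $\nu(E)=\nu(g^{-j}(E))\to0$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conc}

Convergence of the sequence was needed only to replace the limit along $\omega$ by an ordinary limit in \eqref{eq:lim}. Hence, if the sequence converges only on a fragment of first-order logic, such as the local or the quantifier-free formulas, the same $\mathbf L$ is a limit for that fragment. The proof also works unchanged with countably many colors.

The restriction to a single function is used in Lemma~\ref{lem:qe}. Apart from its colors and finitely many inequations, an element $y$ is tied to the other variables only through the one element $f(y)$, which is why counting in a fiber suffices. With two functions, modeling FO-limits need not exist \cite[Section~6]{MapLim}.

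We have not considered the inverse problem of approximating a modeling by finite mappings. It is treated in \cite{MapLim} for quantifier-free formulas and in \cite{MapApprox} for all first-order formulas.

\end{document}
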